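\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ev}{\operatorname{ev}}
\title{Zero divisors in group rings of virtually abelian groups\\ over noncommutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a virtually abelian group $G$ has unique products if and only if $R[G]$ is a domain for every domain $R$ of characteristic zero. In particular, the Hantzsche--Wendt group has zero divisors over a finitely presented $\Q$-algebra that is itself a domain. The theorem of Kropholler, Linnell and Moody therefore does not extend from Ore domains to arbitrary domains. For skew group rings over domains we treat all groups: the zero-divisor, idempotent, unit and direct-finiteness properties are each equivalent to unique products. The group-ring proof constructs two subspaces of $\Q[G]$ on which no functional of the product has rank one. It does not decide Kaplansky's conjecture over fields of characteristic zero.
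\end{abstract}

\section{Introduction}
A \emph{domain} is a nonzero unital ring without zero divisors; it need not be commutative. A group $G$ has \emph{unique products} if, for all finite nonempty $A,B\subseteq G$, some element has exactly one factorization $xy$ with $x\in A$ and $y\in B$. In that case $R[G]$ is a domain for every domain $R$, because the coefficient of a unique product cannot cancel. Rips and Segev~\cite{rs} found torsion-free groups without unique products. Promislow~\cite{promislow} showed that the Hantzsche--Wendt group
\[
P=\langle x,y\mid y^{-1}x^2y=x^{-2},\ x^{-1}y^2x=y^{-2}\rangle,
\]
which is torsion-free and virtually $\Z^3$, is also an example.

Nevertheless $K[P]$ is a domain for every field $K$. After work of Brown~\cite{brown} and Farkas and Snider~\cite{fs}, Kropholler, Linnell and Moody~\cite{klm} proved that $D[G]$ is a domain whenever $D$ is a division ring and $G$ is torsion-free and elementary amenable. This covers every coefficient ring that embeds in a division ring, and so every Ore domain. Their proof rests on $K$-theory. Unlike the unique-product argument, it says nothing about other domains.

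\"Oinert~\cite{oinert} posed Kaplansky's problems for rings that are graded by a torsion-free group and have no homogeneous zero divisors. Group rings and skew group rings over domains are the basic examples. He solved the problems affirmatively for groups with unique products. We show that this hypothesis is necessary.

\subsection{The results}
\begin{theorem}\label{thm:main}
Let $G$ be a virtually abelian group. Then $R[G]$ is a domain for every domain $R$ of characteristic zero if and only if $G$ has unique products. If $G$ does not have unique products, there are a finitely presented $\Q$-algebra $R$ without zero divisors and elements $a,b\in R[G]$ such that
\begin{equation}\label{eq:certificate}
ab=0,\qquad a\ne0,\qquad b\ne0.
\end{equation}
\end{theorem}

\begin{corollary}
There is a finitely presented $\Q$-algebra $R$ such that $R$ is a domain and $R[P]$ is not.
\end{corollary}
\begin{proof}
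Apply Theorem~\ref{thm:main} to Promislow's example~\cite{promislow}.
\end{proof}

If the group may act on the coefficients, a shorter argument works for every group and in every characteristic. We write $R\rtimes G$ for the skew group ring, in which $gr=g(r)g$.

\begin{theorem}\label{thm:skew}
Let $G$ be a group and $K$ a field. Each of the following assertions, required for all $K$-algebras $R$ that are domains and all actions of $G$ on $R$ by $K$-automorphisms, holds if and only if $G$ has unique products.
\begin{enumerate}
\item The ring $R\rtimes G$ is a domain.
\item Its only idempotents are $0$ and $1$.
\item Each of its units is supported on one element of $G$.
\item It is directly finite: $ab=1$ implies $ba=1$.
\end{enumerate}
\end{theorem}

The noncommutative coefficients are essential. By~\cite{klm}, the ring $R$ in Theorem~\ref{thm:main} embeds in no division ring when $G$ is torsion-free. We do not obtain zero divisors over a field, and the classical conjecture in characteristic zero remains open.

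\subsection{Relation to earlier constructions}
Over fields of positive characteristic the zero-divisor conjecture is false, by constructions of OpenAI~\cite{openai} in characteristic two and Ivanov~\cite{ivanov} in odd characteristic. These use large random presentations and cancellation modulo $p$. Bunina, Miasnikov and Muliarchyk~\cite{bmm} proved that torsion-free hyperbolic groups have no zero divisors over fields of characteristic zero. Gardam~\cite{gardam,gardamC} found nontrivial units in $\mathbb F_2[P]$ and $\mathbb C[P]$. We know of no published zero divisors over a domain for a torsion-free virtually abelian group.

Since $R[P]=R\otimes_\Q\Q[P]$, our example is a tensor product of domains that has zero divisors. Rowen and Saltman~\cite{rowen} found such products of division algebras, even over an algebraically closed field. The difficulty here is that one factor is a prescribed group algebra.

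Several ingredients are classical. Universal domains with prescribed matrix identities go back to Shepherdson~\cite{shepherdson}, and we use Bergman's diamond lemma~\cite{bergman} for them. The reduction to finite abelianization is the argument of Burns and Hale~\cite{bh}. Section~\ref{sec:points} adapts the fact that a Hankel form of rank one is evaluation at a point.

\subsection{The construction and its obstacles}
We take the coefficients of $a$ and $b$ as generators of $R$, and the coefficients of $ab$ as relations. The resulting ring is a domain provided that no nonzero combination of the relations factors as a product of two linear forms. A unique product gives such a factorization. So does any character $G\to\Q^\times$ that kills neither $a$ nor $b$. Thus a pair of sets without unique products is not enough by itself.

We multiply both sets by a power of an invariant subspace $H\subseteq\Q[N]$, where $N$ is an abelian normal subgroup of finite index. Every remaining factorization then gives an invariant hyperplane in $H$. This finishes the proof unless the holonomy group is an elementary abelian $2$-group, as it is for $P$.

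In that case the hyperplane corresponds to a fixed point on a blow-up of the character torus of $N$. Blowing up cannot remove all such points; compare the appendix of Koll\'ar and Szab\'o in~\cite{ry}. Instead we place $a$ and $b$ in one-sided ideals whose generators have opposite signs at each relevant fixed point. A factorization would force the signs to agree.

\subsection{Dependencies and organization}
Section~\ref{sec:algebra} constructs the coefficient domains and proves Theorem~\ref{thm:skew}. Section~\ref{sec:minimal} selects a minimal pair of sets. Section~\ref{sec:points} analyzes forms of rank one. Section~\ref{sec:ideals} constructs the ideals, and Section~\ref{sec:exclusion} proves Theorem~\ref{thm:main}.

Besides the diamond lemma, we use Noether's finiteness theorem for invariants of finite groups and elementary facts on fans~\cite{cls}. We also use that a Noetherian local domain which is not a field is dominated by a discrete valuation ring of its fraction field~\cite{stacks}.

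\section{The algebra: relations that create no zero divisors}\label{sec:algebra}
\subsection{A universal coefficient domain}
Let $U,V$ be vector spaces over a field $K$. Call a subspace $S\subseteq U\otimes V$ \emph{nonsingular} if it contains no nonzero tensor $u\otimes v$. Given a linear map $\varepsilon:S\to K$, put
\[
R(S,\varepsilon)=T(U\oplus V)\big/\bigl(s-\varepsilon(s):s\in S\bigr),
\]
where $T$ denotes the tensor algebra. We filter this algebra by degree.

\begin{lemma}[Coefficient domain]\label{lem:domain}
If $S$ is nonsingular, then $R(S,\varepsilon)$ is a domain whose units are the nonzero scalars. The space $K\oplus U\oplus V\oplus(V\otimes U)$ embeds in it, with degrees preserved.
\end{lemma}
\begin{proof}
First let $\varepsilon=0$, and write $W=(U\otimes V)/S$. The algebra is graded by the free monoid on two letters $\mathsf U,\mathsf V$. Occurrences of $\mathsf{UV}$ in a word $w$ cannot overlap. Hence the component $R_w$ is a tensor product with a factor $W$ for each such occurrence, and a factor $U$ or $V$ for each other letter.

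The length-lexicographic order on words is compatible with multiplication. It therefore suffices to multiply nonzero elements $f\in R_w$ and $f'\in R_{w'}$. Unless $w$ ends in $\mathsf U$ and $w'$ begins with $\mathsf V$, we have $R_{ww'}=R_w\otimes R_{w'}$, so $ff'\ne0$. In the remaining case, multiplication is the natural map
\[
(R_{w_0}\otimes U)\times(V\otimes R_{w_1})\longrightarrow R_{w_0}\otimes W\otimes R_{w_1}.
\]
Choose functionals on $R_{w_0}$ and $R_{w_1}$ that contract $f$ and $f'$ to nonzero vectors $u$ and $v$. They contract $ff'$ to the class of $u\otimes v$ in $W$, which is nonzero.

For general $\varepsilon$, well-order bases of $U$ and $V$, and choose a basis of $S$ with distinct leading words. All these words have the form $uv$, so the reduction system has no ambiguities. By the diamond lemma~\cite{bergman}, the irreducible words form a basis of $R(S,\varepsilon)$. They do not depend on $\varepsilon$, so the associated graded algebra is $R(S,0)$. Degrees therefore add under multiplication, and all the assertions follow.
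\end{proof}

\subsection{The certificate for group rings}
For subspaces $\cA,\cB\subseteq\Q[G]$, a \emph{product form} on $\cA\times\cB$ is a bilinear form
\[
(\alpha,\beta)\longmapsto\varphi(\alpha\beta),
\]
where $\varphi$ is a linear functional on $\Q[G]$.

\begin{lemma}[Rank-one criterion]\label{lem:criterion}
Let $\cA,\cB\subseteq\Q[G]$ be nonzero and finite-dimensional. If no product form on $\cA\times\cB$ has rank one, then \eqref{eq:certificate} holds over a finitely presented $\Q$-algebra $R$ that is a domain.
\end{lemma}
\begin{proof}
Put $U=\cA^*$ and $V=\cB^*$. The product forms make up a nonsingular subspace $S\subseteq U\otimes V$. Let $R=R(S,0)$. Choose bases $(\alpha_i)$ of $\cA$ and $(\beta_j)$ of $\cB$, with dual bases $(u_i)$ and $(v_j)$. Set
\[
a=\sum_i u_i\alpha_i,\qquad b=\sum_j v_j\beta_j.
\]
These are nonzero because $U$ and $V$ embed in $R$. The coefficient of $g$ in $ab$ is $\sum_{i,j}\varphi_g(\alpha_i\beta_j)u_iv_j$, where $\varphi_g$ extracts the coefficient of $g$. This is the image of an element of $S$, so it vanishes.
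\end{proof}

\subsection{Skew group rings}
Call $(A,B)$ a \emph{cancelling pair} if $A,B\subseteq G$ are finite and nonempty and every element of $AB$ has at least two factorizations in $A\times B$. After translating $A$ on the left and $B$ on the right, we may assume $1\in A\cap B$.

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
If $G$ has unique products, then $R\rtimes G$ is a domain, which gives (1), (2) and (4). By Strojnowski~\cite{stroj}, $AB$ contains two uniquely represented elements whenever $|A|+|B|>2$. Applied to the supports of a unit and its inverse, this gives (3).

Now let $(A,B)$ be a cancelling pair with $1\in A\cap B$. Give $U$ the basis $u_{h,x}$ and $V$ the basis $v_{h,y}$, where $h\in G$, $x\in A$ and $y\in B$. For $h\in G$ and $g\in AB$, put
\[
s_{h,g}=\sum_{xy=g}u_{h,x}\otimes v_{hx,y}.
\]
These tensors have disjoint supports. Let $S$ be their span. Define $\varepsilon(s_{h,1})=1$, and $\varepsilon(s_{h,g})=0$ for $g\ne1$.

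Suppose that $0\ne u\otimes v\in S$. Choose a tensor $s_{h,g}$ that occurs in its expansion, and two factorizations $g=xy=x'y'$ with $x\ne x'$. Then $u$ involves $u_{h,x}$, and $v$ involves $v_{hx',y'}$. No element of $S$ involves $u_{h,x}\otimes v_{hx',y'}$, since $hx'\ne hx$. This contradiction shows that $S$ is nonsingular.

Left translation of the index $h$ defines an action of $G$ on the domain $R=R(S,\varepsilon)$. In $R\rtimes G$, the elements
\[
a=\sum_{x\in A}u_{1,x}\,x,\qquad b=\sum_{y\in B}v_{1,y}\,y
\]
satisfy
\[
ab=\sum_{g\in AB}\varepsilon(s_{1,g})\,g=1,\qquad ba=\sum_{x,y}v_{1,y}u_{y,x}\,yx.
\]
The words $v_{1,y}u_{y,x}$ are distinct, so the idempotent $e=1-ba$ has a coefficient of degree two. Thus $e\ne0,1$ and $ae=0$. This refutes (1), (2) and (4).

Finally $(be)^2=0$, so $1+be$ is a unit. If it had one-element support, its coefficient would be a unit of $R$, and hence a scalar. Then $be\in K[G]$, and every coefficient of $e=a(be)$ would have degree at most one. This refutes (3).
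\end{proof}

\section{Choosing a minimal pair}\label{sec:minimal}
Let $G$ be a group without unique products. Choose a cancelling pair with $|A|+|B|$ minimal and $1\in A\cap B$. A \emph{move} is an element $x^{-1}x'$, where $xy=x'y'$ for some $x,x'\in A$ and $y,y'\in B$.

Call a pair of nonempty subsets $A'\subseteq A$, $B'\subseteq B$ \emph{closed} if every factorization in $A\times B$ of an element of $A'B'$ lies in $A'\times B'$. A closed pair is cancelling. By minimality, $(A,B)$ is the only closed pair.

\begin{lemma}\label{lem:minimal}
The subgroup $L$ generated by the moves is nontrivial, contains $A$ and $B$, and has finite abelianization.
\end{lemma}
\begin{proof}
There is a nontrivial move because the pair is cancelling. The pair $(A\cap L,B\cap L)$ is closed, so $A,B\subseteq L$. Let $\omega:L\to\Z$ be a homomorphism. The subsets of $A$ and $B$ on which $\omega$ is maximal form a closed pair. Hence $\omega$ is constant on $A$ and vanishes on all moves. Since $L$ is finitely generated, its abelianization is finite.
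\end{proof}

From now on $G$ is torsion-free and virtually abelian, and we replace it by $L$. Let $N$ be a free abelian normal subgroup of finite index, to be specified later. Put
\[
\Phi=G/N,\qquad r=|\Phi|,\qquad C=\Q[N],\qquad \Lambda=\Q[G].
\]
The group $\Phi$ acts on $C$ by conjugation. Since $G$ has finite abelianization, the representation $N\otimes\Q$ has no nonzero invariant vector. The rank $d$ of $N$ is at least two, because a torsion-free virtually cyclic group is cyclic.

The invariants $C^\Phi$ are central in $\Lambda$. Inverting the nonzero ones gives a ring that contains $\Lambda$ and the fraction field $F$ of $C$. All products below are taken in this ring. A product of subspaces or subsets means the linear span of the products of their elements.

\section{Why a form of rank one gives a fixed point}\label{sec:points}
Fix nonzero finite-dimensional subspaces $\cA_1,\cB_1\subseteq\Lambda$ and $H\subseteq C$, with $H$ stable under $G$. Put
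\[
\cA_0=\cA_1A,\qquad \cB_0=B\cB_1.
\]

\begin{proposition}\label{prop:points}
There is $n\ge1$ with the following property. If some product form on $\cA_0H^n\times H^n\cB_0$ has rank one, then both conclusions below hold.
\begin{enumerate}
\item The space $H$ has a $G$-stable hyperplane.
\item There is a $G$-stable Noetherian local $\Q$-subalgebra $\cO\subseteq F$, with residue map $\ev:\cO\to\Q$, such that $H\cO$ is a principal fractional ideal. There are nonzero $\Q$-linear functionals $\lambda$ on $\cA_0\cO$, $\mu$ on $\cO\cB_0$, and $\Psi$ on $\cA_0\cO\cB_0$ with
\begin{equation}\label{eq:local}
\Psi(\gamma\delta)=\lambda(\gamma)\mu(\delta),\qquad
\lambda(\gamma f)=\lambda(\gamma)\ev(f),\qquad
\mu(f\delta)=\ev(f)\mu(\delta)
\end{equation}
for all $\gamma\in\cA_0\cO$, $\delta\in\cO\cB_0$ and $f\in\cO$.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition.

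\subsection{The choice of exponent}
Form the graded algebras and the graded module
\[
\cH=\bigoplus_{m\ge0}H^m,\qquad
Z=\bigoplus_{r\mid m}(H^m)^\Phi,\qquad
M=\bigoplus_{r\mid m}\cA_0\otimes H^m\otimes\cB_0 .
\]
By Noether's theorem, $Z$ is a finitely generated algebra and $M$ is a finite $Z$-module. Let $M'_m$ be the kernel of the multiplication map $M_m\to\Lambda$. Since invariants are central in $\Lambda$, these kernels form a graded $Z$-submodule $M'$, which is finitely generated.

Choose a positive multiple $n$ of $r$ such that both $M'$ and the kernel of $\operatorname{Sym}(H)\to\cH$ are generated in degrees at most $2n$.

\subsection{Moving coefficients across the product}
Suppose that $\varphi(\alpha'\beta')=\lambda'(\alpha')\mu'(\beta')$ on $\cA_0H^n\times H^n\cB_0$, with $\lambda'$ and $\mu'$ nonzero. Take $\alpha\in\cA_0$, $\beta\in\cB_0$, $p,p'\in H^{n-1}$ and $h,h'\in H$. Commutativity of $C$ gives
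\begin{equation}\label{eq:swap}
\lambda'(\alpha ph)\,\mu'(h'p'\beta)=\lambda'(\alpha ph')\,\mu'(hp'\beta).
\end{equation}
Choose $p',\beta$ so that $\nu(h)=\mu'(hp'\beta)$ is a nonzero functional on $H$, and choose $h_0$ with $\nu(h_0)=1$. Then \eqref{eq:swap} gives $\lambda'(\alpha ph)=\lambda'(\alpha ph_0)\nu(h)$ for all $\alpha,p,h$. Substituting this back gives $\mu'(hp'\beta)=\nu(h)\mu'(h_0p'\beta)$ for all $h,p',\beta$. Put $\lambda(\alpha)=\lambda'(\alpha h_0^n)$ and $\mu(\beta)=\mu'(h_0^n\beta)$. These functionals are nonzero, and iteration yields
\begin{equation}\label{eq:evaluation}
\varphi(\alpha h_1\cdots h_{2n}\beta)=\lambda(\alpha)\,\nu(h_1)\cdots\nu(h_{2n})\,\mu(\beta).
\end{equation}

Multiply a homogeneous relation of degree $m\le2n$ among elements of $H$ by $h_0^{2n-m}$. Equation \eqref{eq:evaluation} shows that the relation vanishes at $\nu$. By the choice of $n$, the functional $\nu$ extends to an algebra homomorphism $\nu:\cH\to\Q$.

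\subsection{Invariance of the hyperplane}
Choose $\alpha\in\cA_1$ and $\beta\in\cB_1$ such that
\[
A'=\{x\in A:\lambda(\alpha x)\ne0\},\qquad B'=\{y\in B:\mu(y\beta)\ne0\}
\]
are nonempty. Let $xy=x'y'$ with $(x,y)\in A'\times B'$ and $(x',y')\in A\times B$. Put $t=x^{-1}x'$. For $h\in H$ we have $xh^{2n}y=x'(t^{-1}ht)^{2n}y'$. Hence \eqref{eq:evaluation} gives
\[
\lambda(\alpha x)\mu(y\beta)\,\nu(h)^{2n}=\lambda(\alpha x')\mu(y'\beta)\,\nu(t^{-1}ht)^{2n}.
\]
Taking $h=h_0$ shows that $(x',y')\in A'\times B'$. Letting $h$ vary shows that $t$ preserves $\ker\nu\subseteq H$. Thus $(A',B')$ is closed and equals $(A,B)$. Every move therefore preserves $\ker\nu$. The moves generate $G$, which proves (1).

\subsection{Passing to the local ring}
By (1), each $\sigma\in\Phi$ multiplies $\nu|_{H^m}$ by a nonzero scalar. Consequently, if $h\in H^m$ and $\nu(h)\ne0$, then the norm $\prod_\sigma\sigma(h)\in Z_{rm}$ also has nonzero value under $\nu$.

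Multiply a homogeneous generator of $M'$ by a power of the norm of $h_0$ to bring it to degree $2n$. By \eqref{eq:evaluation}, the functional $\lambda\otimes\nu\otimes\mu$ kills the product, and hence the generator. It therefore kills all of $M'$.

Define
\[
\cO=\{f/h: f,h\in H^m\text{ for some }m,\ \nu(h)\ne0\},\qquad \ev(f/h)=\nu(f)/\nu(h).
\]
This is the localization of $\Q[H/h_0]$ at a maximal ideal with residue field $\Q$. It is $G$-stable, and $H\cO=h_0\cO$.

Suppose that $\sum_i\alpha_if_i\beta_i=0$, with $\alpha_i\in\cA_0$, $f_i\in\cO$ and $\beta_i\in\cB_0$. Let $z$ be the norm of a common denominator of the $f_i$. Since $z$ is central, $\sum_i\alpha_i\otimes zf_i\otimes\beta_i$ belongs to $M'$. Applying $\lambda\otimes\nu\otimes\mu$ and dividing by $\nu(z)$ gives $\sum_i\lambda(\alpha_i)\ev(f_i)\mu(\beta_i)=0$. Thus
\[
\Psi(\alpha f\beta)=\lambda(\alpha)\ev(f)\mu(\beta)
\]
is well defined. Choose $\alpha_0,\beta_0$ with $\lambda(\alpha_0)=\mu(\beta_0)=1$. Extend $\lambda$ and $\mu$ by $\lambda(\gamma)=\Psi(\gamma\beta_0)$ and $\mu(\delta)=\Psi(\alpha_0\delta)$. The identities \eqref{eq:local} hold on spanning elements, which proves (2).\qed

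\section{Realizing opposite signs by monomial ideals}\label{sec:ideals}
In this section and in Section~\ref{sec:opposite}, assume that the subgroup generated by the squares of $G$ is abelian, and take it as $N$. Then $\Phi$ is an elementary abelian $2$-group, and $N$ has finite index because $G$ is finitely generated. The action of $\Phi$ on $N$ need not be faithful.

Let $\fm$ be the augmentation ideal of $C$. By Maschke's theorem, there are $\Phi$-eigenvectors $s_1,\ldots,s_d\in\fm$ whose images form a basis of $\fm/\fm^2\cong N\otimes\Q$. Their characters $\eta_1,\ldots,\eta_d:\Phi\to\{\pm1\}$ are nontrivial. For $m\in\Z^d$, write $s^m=\prod_is_i^{m_i}$ and $\eta^m=\prod_i\eta_i^{m_i}$.

\subsection{A subdivision with a marked ray in every cone}
Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$. Call a primitive vector $\rho\in\Z_{>0}^d$ \emph{marked} if some $\sigma_\rho\in\Phi$ satisfies $\eta_i(\sigma_\rho)=(-1)^{\rho_i}$ for every $i$. Fix one such element for each marked vector. Then
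\begin{equation}\label{eq:parity}
\eta^m(\sigma_\rho)=(-1)^{\langle m,\rho\rangle}.
\end{equation}

\begin{lemma}\label{lem:fan}
There is a unimodular fan $\Sigma$ subdividing $\mathbb R_{\ge0}^d$, without subdividing its boundary, in which every maximal cone has a marked generator. It carries a strictly concave integral piecewise linear function $f_0$ that vanishes at all $e_i$.
\end{lemma}
\begin{proof}
First take the star subdivision at $c=(1,\ldots,1)$. Its maximal cones $\kappa_i$ are generated by $c$ and the $e_j$ with $j\ne i$. If $c$ is marked, stop.

Otherwise consider $i=1,\ldots,d$ in turn. If $\kappa_i$ is still a cone of the fan, choose $\sigma$ with $\eta_i(\sigma)=-1$, and take the star subdivision at
\[
\rho=c+\sum_{j:\,\eta_j(\sigma)=1}e_j.
\]
This vector is marked by $\sigma$. It is the sum of the generators of a face of $\kappa_i$ of dimension at least two, so the fan remains unimodular. That face contains $c$, so the boundary is unchanged. The step removes $\kappa_i$, and each maximal cone that it creates has $\rho$ as a generator. At the end, every maximal cone has a marked generator.

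Start with $f_0=0$ on the orthant. At each subdivision, replace $f_0$ by a large integer multiple of itself plus the function that equals $1$ at the new generator and $0$ at all the others. The added function is strictly concave across the new walls. The large multiple preserves strict concavity across the old ones.
\end{proof}

\subsection{Prescribing the parities}
Integer values on the generators of a unimodular fan determine an integral piecewise linear function. For each character $\psi:\Phi\to\{\pm1\}$, choose two such functions $f_\psi^+$ and $f_\psi^-$ on $\Sigma$. We require them to vanish at all $e_i$ and to satisfy
\begin{equation}\label{eq:signs}
(-1)^{f_\psi^\pm(\rho)}=\pm\psi(\sigma_\rho)\qquad\text{at every marked generator }\rho.
\end{equation}
Adding a large even multiple of $f_0$ makes all these functions concave and preserves both conditions.

On a maximal cone $\kappa$, write $f_\psi^\pm=\langle m_\psi^\pm(\kappa),\cdot\,\rangle$. Concavity gives
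\begin{equation}\label{eq:min}
f_\psi^\pm(w)=\min_\kappa\langle m_\psi^\pm(\kappa),w\rangle\qquad(w\in\mathbb R_{\ge0}^d).
\end{equation}
Taking $w=e_i$ shows that the exponents $m_\psi^\pm(\kappa)$ are nonnegative. Let $H_\psi^\pm\subseteq C$ be the span of the monomials $s^{m_\psi^\pm(\kappa)}$, as $\kappa$ varies. This space is $G$-stable.

For each $i$, some maximal cone contains all $e_j$ with $j\ne i$. Its monomial is a power of $s_i$. We can therefore fix $k\ge2$ such that
\begin{equation}\label{eq:primary}
\fm^{k-1}\subseteq H_\psi^\pm C+\fm^k\qquad\text{for all $\psi$ and both signs}.
\end{equation}

\subsection{The two one-sided ideals}
Put $\bar C=C/\fm^k$ and $\bar\Lambda=\Lambda/\fm^k\Lambda$. The units $ug\in\bar\Lambda$, with $u\in1+\fm/\fm^k$ and $g\in G$, form an extension of $\Phi$ by the abelian group $1+\fm/\fm^k$. That group is uniquely divisible, so the extension splits. Choose a splitting $\sigma\mapsto\tilde\sigma$, and put
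\[
\pi_\psi=\frac1r\sum_{\sigma\in\Phi}\psi(\sigma)\tilde\sigma.
\]
Then $\bar\Lambda=\bigoplus_\psi\pi_\psi\bar C=\bigoplus_\psi\bar C\pi_\psi$. For nonnegative $m$ we have
\begin{equation}\label{eq:eigen}
(\pi_\psi s^m)\tilde\sigma=\psi(\sigma)\eta^m(\sigma)\,\pi_\psi s^m,\qquad
\tilde\sigma(s^m\pi_\psi)=\psi(\sigma)\eta^m(\sigma)\,s^m\pi_\psi.
\end{equation}

Let $I$ and $J$ be the preimages in $\Lambda$ of
\[
\bigoplus_\psi\pi_\psi H_\psi^+\bar C\qquad\text{and}\qquad\bigoplus_\psi\bar C H_\psi^-\pi_\psi,
\]
respectively. By \eqref{eq:eigen}, $I$ is a right ideal and $J$ is a left ideal. By \eqref{eq:primary}, both contain $\fm^{k-1}\Lambda$. In particular they are nonzero, and
\begin{equation}\label{eq:deep}
\fm^k\Lambda\subseteq I\fm\cap\fm J.
\end{equation}

\section{Excluding the remaining fixed points}\label{sec:exclusion}
\subsection{The two signs cannot agree}\label{sec:opposite}
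Keep the notation of Section~\ref{sec:ideals}. Choose finite-dimensional subspaces $\cA_1\subseteq I$ and $\cB_1\subseteq J$ with $\cA_1C=I$ and $C\cB_1=J$; this is possible because $\Lambda$ is finite over the Noetherian ring $C$. Let $E$ be a finite symmetric $G$-stable generating set of $N$ that contains $1$. Put
\[
H=(\operatorname{span}E)\prod_\psi H_\psi^+H_\psi^-.
\]

\begin{proposition}\label{prop:exclusion}
For these subspaces and the exponent $n$ of Proposition~\ref{prop:points}, no product form on $\cA_0H^n\times H^n\cB_0$ has rank one.
\end{proposition}
\begin{proof}
Suppose otherwise, and take $\cO,\lambda,\mu,\Psi$ from Proposition~\ref{prop:points}. Since $H\cO$ is principal, each of its factors $E\cO$ and $H_\psi^\pm\cO$ is an invertible fractional ideal. An invertible ideal over a local domain is principal. By Nakayama's lemma, it is generated by some member of any given generating set.

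\emph{The local ring contains $C$.} Write $E\cO=q\cO$ with $q\in E$. By $G$-stability, $\sigma(q)\cO=q\cO$ for every $\sigma\in\Phi$. The product of the $\sigma(q)$ is an invariant element of $N$, so it equals $1$. Hence $q^r$ is a unit of $\cO$. Also $q^{-1}\in\cO$, because $1\in E$. Thus $q$ is a unit and $E\subseteq\cO$, so $C\subseteq\cO$.

\emph{The two functionals have the same character.} Since $1\in A\cap B$, we now have $\cA_0\cO=I\cO$ and $\cO\cB_0=\cO J$. The first space is stable under right multiplication by $G$, and the second under left multiplication. Evaluating $\Psi(\gamma g\delta)$ in two ways gives
\[
\lambda(\gamma g)\mu(\delta)=\lambda(\gamma)\mu(g\delta).
\]
Both functionals are nonzero, so there is a homomorphism $\chi:G\to\Q^\times$ with
\begin{equation}\label{eq:character}
\lambda(\gamma g)=\chi(g)\lambda(\gamma),\qquad \mu(g\delta)=\chi(g)\mu(\delta).
\end{equation}
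The abelianization of $G$ is finite, so $\chi$ takes values in $\{\pm1\}$. It is therefore trivial on $N$ and defines a character of $\Phi$.

Comparing \eqref{eq:character} with \eqref{eq:local} gives $\ev|_N=1$. Thus $\fm$ lies in the maximal ideal of $\cO$. By \eqref{eq:deep}, both $\lambda$ and $\mu$ vanish on $\fm^k\Lambda$. They induce functionals on the images of $I$ and $J$ in $\bar\Lambda$. Each $\tilde\sigma$ is a lift of $\sigma$ to $G$ times an element of $1+\fm/\fm^k$, so it acts on these functionals by $\chi(\sigma)$.

\emph{One cone supplies all the generators.} Choose a discrete valuation $v$ of $F$ whose ring dominates $\cO$, and put $w=(v(s_1),\ldots,v(s_d))\in\Z_{>0}^d$. Let $\kappa$ be a maximal cone of $\Sigma$ that contains $w$. By \eqref{eq:min}, the monomial $s^{m_\psi^\pm(\kappa)}$ has the least valuation among the spanning monomials of $H_\psi^\pm$. One of those monomials generates $H_\psi^\pm\cO$. The quotient of $s^{m_\psi^\pm(\kappa)}$ by this generator lies in $\cO$ and has valuation at most zero, so it is a unit. Hence
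\[
H_\psi^\pm\cO=s^{m_\psi^\pm(\kappa)}\cO\qquad\text{for all $\psi$ and both signs}.
\]

\emph{The contradiction.} It follows that $I\cO$ is generated as a right $\cO$-module by $\fm^k\Lambda$ and lifts of the elements $\pi_\psi s^{m_\psi^+(\kappa)}$. Since $\lambda\ne0$, it is nonzero on one of the latter elements. For that $\psi$, equation \eqref{eq:eigen} gives $\chi=\psi\,\eta^{m_\psi^+(\kappa)}$. The same argument for $\mu$ gives $\chi=\psi'\eta^{m_{\psi'}^-(\kappa)}$ for some $\psi'$.

Let $\rho$ be a marked generator of $\kappa$. Evaluate both expressions for $\chi$ at $\sigma_\rho$, using \eqref{eq:parity} and \eqref{eq:signs}:
\[
\chi(\sigma_\rho)=\psi(\sigma_\rho)(-1)^{f_\psi^+(\rho)}=1,\qquad
\chi(\sigma_\rho)=\psi'(\sigma_\rho)(-1)^{f_{\psi'}^-(\rho)}=-1.
\]
This is impossible.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has unique products, then $R[G]$ is a domain for every domain $R$. If $G$ has an element $g$ of finite order $m>1$, take $R=\Q$, $a=1-g$ and $b=1+g+\cdots+g^{m-1}$.

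We may therefore assume that $G$ is torsion-free and lacks unique products. Zero divisors over a subgroup remain zero divisors over $G$, so we replace $G$ by the subgroup of Lemma~\ref{lem:minimal}. Let $N_0$ be the centralizer of a free abelian normal subgroup of finite index. Its center has finite index, so its commutator subgroup is finite by Schur's theorem, and hence trivial. Thus $N_0$ is free abelian and normal, and the holonomy group $G/N_0$ acts faithfully on it.

Suppose first that $G/N_0$ is not an elementary abelian $2$-group. Then it has a simple rational representation of dimension at least two. Take $N=N_0$. Some element of $N$ has trivial stabilizer in $\Phi$, so $C$ contains the regular representation of $\Phi$. Choose a simple submodule $H\subseteq C$ with $\dim H\ge2$, and put $\cA_1=\cB_1=\Q$. This $H$ has no stable hyperplane. By Proposition~\ref{prop:points}(1), no product form on $\cA_0H^n\times H^n\cB_0$ has rank one.

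If $G/N_0$ is an elementary abelian $2$-group, then all squares lie in $N_0$. Section~\ref{sec:ideals} applies, and Proposition~\ref{prop:exclusion} gives the same conclusion.

In both cases $\cA=\cA_0H^n$ and $\cB=H^n\cB_0$ are finite-dimensional. They are nonzero because $\Lambda$ is free over the domain $C$ on either side. Lemma~\ref{lem:criterion} now supplies a finitely presented domain $R$ over $\Q$ and elements satisfying \eqref{eq:certificate}.
\end{proof}

\end{document}
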